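\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\Propose}{\textsc{Propose}}

\title{The Complexity of Recomputing a Stable Matching\\ after Preferences Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how quickly a stable matching can be found in an instance that differs only slightly from one that has been preprocessed. With $n$ agents on each side, starting afresh takes $O(n^2)$ time. We classify the problem for every fixed number of arbitrarily changed preference lists.

If the changed lists are all on one side, $O(n)$ time suffices, which is optimal. If they are on both sides, the problem has a truly subquadratic algorithm if and only if online Boolean matrix-vector multiplication has a truly subcubic one. This equivalence also gives an unconditional amortized bound of $n^2/2^{\Omega(\sqrt{\log n})}$. The algorithm rests on a structural result: after changes on one side, the man-optimal matching is a join of matchings that can be computed in advance.

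We also give conditional lower bounds, matching recomputation from scratch, for markets in which agents arrive one at a time and for updates that swap two adjacent entries of one list.
\end{abstract}

\section{Introduction}

The deferred acceptance algorithm of Gale and Shapley \cite{GS} finds a stable matching of $n$ men and $n$ women in $O(n^2)$ time. It underlies a large theory and many working clearinghouses; see the books \cite{GI,RS}. Its running time is optimal, because a constant fraction of the $n^2$ pairs may have to be inspected \cite{NH,GNOR}.

This explanation fails once the instance has been read. Suppose a clearinghouse has studied a market at leisure, and then a few participants submit new lists. The new information has size $O(n)$, and so does the answer. The classical way to repair a matching is to let rejections propagate \cite{RVV,BRR}, and the bound this gives is again $O(n^2)$. Can a data structure do better? We know of no earlier subquadratic algorithm when lists change on both sides, and of no earlier superlinear lower bound.

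We use the following model. Fix constants $p$ and $q$. An algorithm is given an instance $A$ and may preprocess it in polynomial time. It then receives queries online. A query names at most $p$ men and $q$ women, called \emph{free}, and gives each of them an arbitrary new list. The algorithm must return some stable matching of the resulting instance $B$. Every query is relative to $A$, so the model includes a market in which the same $p+q$ agents keep revising their lists.

We say that an online algorithm has \emph{amortized time} $T(n)$ if there is a constant $c$ with the following property. On every fixed sequence of $N$ queries, the expected total time, including preprocessing, is $O(n^c+N\,T(n))$, and each answer is correct with probability at least $2/3$.

The complexity turns out to be governed by online Boolean matrix-vector multiplication (OMv) \cite{HKNS}. In this problem one is given an $n\times n$ Boolean matrix and then $n$ vectors, and must output each product before seeing the next vector. We call OMv \emph{subcubic} if it can be solved in time $O(n^{3-\delta})$ for some $\delta>0$, with error probability at most $1/3$. Our main theorem is the following.

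\begin{theorem}\label{thm:main}
Fix $p,q\ge0$, and allow incomplete lists.
\begin{enumerate}
\item If $p=0$ or $q=0$, then after polynomial preprocessing each query can be answered deterministically in $O(n)$ time.
\item For all $p$ and $q$, queries can be answered in amortized time $n^2/2^{\Omega(\sqrt{\log n})}$.
\item If $p,q\ge1$, queries can be answered in amortized time $O(n^{2-\varepsilon})$ for some $\varepsilon>0$ if and only if OMv is subcubic.
\end{enumerate}
\end{theorem}

The hardness in part 3 applies to any data structure that supports unrestricted changes of lists. It also extends to two weaker kinds of update. In an \emph{arrival}, a new agent joins with a list and is inserted into the lists of the others. In a \emph{swap}, two adjacent entries of one list are exchanged.

\begin{theorem}\label{thm:dynamic}
\leavevmode
\begin{enumerate}
\item If a stable matching can be maintained through $n$ arrivals in total time $O(n^{3-\varepsilon})$ for some $\varepsilon>0$, then OMv is subcubic.
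\item Suppose a stable matching can be maintained under swaps in the women's lists in amortized time $O(n^{\gamma})$, where $\gamma\ge0$. Then for every sufficiently large constant $k$, a $k$-clique in an $n$-vertex graph can be detected in time $O(n^{k-2+\gamma}\log n)$.
\end{enumerate}
\end{theorem}

The reduction in part 2 is combinatorial. Hence, under the hypothesis that combinatorial algorithms need time $n^{k-o(1)}$ for $k$-clique (see \cite{JX}), they need time $n^{2-o(1)}$ for a single swap. All our hardness results hold for complete lists and for algorithms that may return any stable matching.

\subsection{Overview of results and technical ideas}

Suppose first that only men are free. If each free man lists at most one woman, there are only polynomially many possible instances, and we can preprocess the lattices of stable matchings of all of them. In Section~\ref{sec:join} we run deferred acceptance for the free men alone, looking up the response of the rest of the market in these tables. This finds a stable matching in $O(n)$ time.

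The same procedure identifies the one precomputed lattice that contains the man-optimal matching of $B$. Each rejected proposal is a lower bound in that lattice, and the man-optimal matching is the join of these lower bounds (Theorem~\ref{thm:join}). Computing the join means taking the columnwise maximum of selected rows of a fixed matrix, and this reduces to OMv.

To handle a free woman, we replace her by \emph{stubs}, one for each man in a prefix of her list. A stub is a woman who accepts only that man. We look for prefixes such that each free woman has exactly one matched stub, or has none and has exhausted her list. A set of stubs may be too large to appear in our tables. However, if few of its stubs are matched, we can insert them in random order and consult the tables only $O(\log n)$ times in expectation (Lemma~\ref{lem:eval}). A nested binary search, restricted to a range in which few stubs are matched, then finds the prefixes (Lemma~\ref{lem:solve}).

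For the converse we encode an acyclic digraph in an instance. One free man forces a set of vertices to be reached, and one free woman forbids another set. They are both unmatched exactly when there is no path from the first set to the second (Lemma~\ref{lem:reach}). All our hardness results follow from this construction.

\subsection{Related work}

Quadratic lower bounds for the static problem were proved by Ng and Hirschberg \cite{NH} for queries, and by Segal \cite{Segal} and Gonczarowski, Nisan, Ostrovsky and Rosenbaum \cite{GNOR} for communication. They concern the cost of learning the lists, so they do not apply after preprocessing. K\"unnemann, Moeller, Paturi and Schneider \cite{KMPS} gave conditional lower bounds for succinctly described preferences. As in these works, our reduction hides the input among pairs that might block.

The closest positive results concern a single agent. Gonczarowski, Heffetz and Thomas \cite{GHT} showed that a man's best stable partner can be read from the woman-optimal matching of the market without him. Gonczarowski and Thomas \cite{GT} studied how compactly the effect of one agent's list on the whole matching can be represented. Our one-sided procedure extends the first of these ideas to several men. It treats the rest of the market as one choice function, in the manner of matching with contracts \cite{HM}.

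Other work on changed lists has different objectives. Gangam, Mai, Raju and Vazirani \cite{GMRV} seek a matching that is stable both before and after the change. Bredereck, Chen, Knop, Luo and Niedermeier \cite{BCKLN} seek a new stable matching that is close to the old one.

We use several known algorithmic techniques. These are backwards analysis of random insertions \cite{Seidel}, nested binary search for fixed points \cite{DQY}, the reduction of ordered products to Boolean ones by bucketing (see \cite{HP} for the online setting), and the reduction of clique detection to dynamic reachability \cite{JX}.

\section{Preliminaries}

\subsection{The stable matching problem}

An instance consists of men and women, each with a strictly ordered list of some agents of the other side. A pair is \emph{acceptable} if each of its members lists the other. A matching is a set of disjoint acceptable pairs. Every agent prefers any listed partner to being unmatched. An acceptable pair \emph{blocks} a matching if both of its members prefer each other to their current situation, and a matching is \emph{stable} if no pair blocks it.

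We work on a word RAM, and $n$ bounds the number of agents on each side. Hidden constants may depend on $p$ and $q$.

\subsection{The lattice of stable matchings}

Write $M\preceq M'$ if every man weakly prefers $M$ to $M'$. For stable matchings, this holds exactly when every woman weakly prefers $M'$ to $M$. We use four classical facts; see \cite[Chapter 1]{GI}, \cite[Chapter 2]{RS} and \cite{GSo}.

\begin{fact}\label{f:lattice}
The stable matchings of an instance $J$ form a lattice under $\preceq$. The join $M\vee M'$ gives each woman the better of her two partners. The least element $M_0(J)$ is the man-optimal matching, and the greatest element $M_z(J)$ is the woman-optimal matching.
\end{fact}

\begin{fact}\label{f:da}
Deferred acceptance, with men proposing along acceptable pairs in any order, ends with $M_0(J)$. A woman who ends unmatched has received no proposal.
\end{fact}

\begin{fact}\label{f:rural}
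All stable matchings of an instance match the same set of agents.
\end{fact}

We may therefore speak of an agent being matched \emph{in $J$}. Let $U(J)$ be the set of women matched in $J$. To \emph{add} a woman is to give her a list and insert her into some men's lists, without changing the order of the other entries.

\begin{fact}\label{f:add}
If a woman is added, then in $M_0$, and also in $M_z$, every man becomes weakly better off and every other woman becomes weakly worse off.
\end{fact}

These facts, and Lemma~\ref{lem:add} below, also hold with the two sides exchanged.

\subsection{Online matrix-vector multiplication}

Our unconditional bound uses the following result.

\begin{fact}[Larsen and Williams \cite{LW}]\label{f:lw}
OMv has a randomized algorithm with running time $n^3/2^{\Omega(\sqrt{\log n})}$.
\end{fact}

In the \emph{vector-matrix-vector problem}, an $n\times n$ Boolean matrix $Q$ is preprocessed, and each query $(u,v)$ asks for the Boolean value $u^{\top}Qv$. The next lemma is due to Henzinger, Krinninger, Nanongkai and Saranurak \cite{HKNS}. We include a proof for our definition of amortized time.

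\begin{lemma}\label{lem:umv}
If the vector-matrix-vector problem can be solved in amortized time $O(n^{2-\varepsilon})$ for some $\varepsilon\in(0,1]$, then OMv is subcubic.
\end{lemma}

\begin{proof}
Let $c$ be the constant in the definition of amortized time. Given an $r\times r$ matrix, cut it into $n\times n$ blocks, where $n=\lceil r^{1/(c+3)}\rceil$, and build a structure for each block.

To multiply by a vector, visit the blocks in turn. Ask each block whether it produces a $1$ in a row not yet known to be $1$. While it does, find such a row by binary search. Each row is found at most once, so one vector takes $O(r^2/n^2+r\log n)$ queries. The total expected time for $r$ vectors is $O(r^2n^c+r^3n^{-\varepsilon}+r^2n^2\log n)$, which is polynomially smaller than $r^3$.

Take the majority of $O(\log r)$ independent copies of each structure. As long as the answers are correct, the queries are determined by the input, so a union bound controls the error. Markov's inequality turns the expected time into a worst-case bound.
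\end{proof}

\section{Structural Results}

\subsection{Adding one woman}

\begin{lemma}\label{lem:add}
Let $J'$ be obtained from $J$ by adding a woman $z$.
\begin{enumerate}
\item $U(J')\subseteq U(J)\cup\{z\}$ and $|U(J')|\ge|U(J)|$. In particular, at most one woman of $U(J)$ is missing from $U(J')$.
\item The woman $z$ is unmatched in $J'$ if and only if every man who forms an acceptable pair with $z$ prefers his partner in $M_0(J)$ to $z$. In this case $M_0(J')=M_0(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{f:add}, unmatched women stay unmatched and matched men stay matched. This gives part 1.

If the condition in part 2 holds, then no man reaches $z$ during a run of deferred acceptance on $J$. The run is therefore also a complete run on $J'$. Conversely, if $z$ is unmatched in $J'$, then she receives no proposal. A run on $J'$ is then a run on $J$, and every man acceptable with $z$ stops before reaching her.
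\end{proof}

\subsection{The man-optimal matching is a join of precomputed matchings}\label{sec:join}

Fix an instance $J$ and a set $X$ of men. We may assume that each man of $X$ lists only women who list him. A \emph{selection} is a set $H$ of pairs $xw$ in which $x\in X$, the woman $w$ lists $x$, and no man occurs twice.

Let $J[H]$ be the instance in which each $x\in X$ lists only the woman that $H$ gives him, or nobody if there is none. Write $Z_H=M_z(J[H])$. Neither $J[H]$ nor $Z_H$ depends on the original lists of the men in $X$. A matching \emph{covers} a pair $xw$ if it gives $w$ a partner whom she prefers to $x$.

The procedure \Propose\ starts with $H=D=\emptyset$. It repeats the following iteration while some $x\in X$ has no pair in $H$ and has an untried woman on his list.
\begin{enumerate}
\item Let $w$ be the first untried woman on the list of $x$, and add $xw$ to $H$.
\item Move from $H$ to $D$ all pairs of $H$ that are not in $Z_H$.
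\end{enumerate}

\begin{lemma}\label{lem:inv}
After each iteration, $H\subseteq Z_H$, the matching $Z_H$ covers every pair of $D$, and $D\cap M_0(J)=\emptyset$.
\end{lemma}

\begin{proof}
We use induction. Let $H^+$ be the selection after step 1. That step amounts to adding a man, so by Fact~\ref{f:add} the matching $Z_{H^+}$ still covers the old pairs of $D$. If $x'w'$ is moved in step 2, then $x'$ is unmatched in $Z_{H^+}$, and stability implies that $x'w'$ is covered. By Lemma~\ref{lem:add}(2) with the sides exchanged, deleting unmatched men does not change the woman-optimal matching. So $Z_H=Z_{H^+}$ at the end of the iteration, which proves the first two claims.

Let $J'$ be $J$ with the list of each man of $X$ cut down to the women he has tried so far. If such a man prefers a woman on this list to his situation in $Z_{H^+}$, then their pair is in $D$ and is covered. Pairs that involve other men do not block, because $Z_{H^+}$ is stable in $J[H^+]$. Hence $Z_{H^+}$ is stable in $J'$.

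If $x'w'$ was moved in this iteration, Fact~\ref{f:rural} now shows that $x'$ is unmatched in $J'$. So $w'$ rejects him in a run of deferred acceptance on $J'$. This run is an initial part of a run on $J$, and therefore $x'w'\notin M_0(J)$.
\end{proof}

For the rest of this subsection, $H$ and $D$ are the sets at the end of \Propose.

\begin{lemma}\label{lem:least}
Every stable matching of $J[H]$ that covers all pairs of $D$ is stable in $J$. Both $Z_H$ and $M_0(J)$ are such matchings, and $M_0(J)$ is the least one.
\end{lemma}

\begin{proof}
Let $M$ be such a matching. By Lemma~\ref{lem:inv} and Fact~\ref{f:rural}, $H\subseteq M$. A pair that blocks $M$ in $J$ must contain a man of $X$. Every pair that such a man prefers to $M$ lies in $D$ and is covered. So $M$ is stable in $J$. By Lemma~\ref{lem:inv}, this applies to $Z_H$.

In $M_0(J)$ each man of $X$ does at least as well as in $Z_H$, and he uses no pair of $D$. So his situation is exactly the one given by $H$. Thus $M_0(J)$ is a matching of $J[H]$, and it is stable there because $J[H]$ has fewer acceptable pairs. It covers $D$ because it is stable in $J$. It is the least such matching by the first statement.
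\end{proof}

For a pair $e=xw$, let $N_H(e)$ be the man-optimal matching of the instance obtained from $J[H]$ by deleting $x$, and all men below him, from the list of $w$. This matching also does not depend on the original lists of the men in $X$.

\begin{theorem}\label{thm:join}
$\displaystyle M_0(J)=M_0(J[H])\vee\bigvee_{e\in D}N_H(e)$, where the join is taken in the lattice of $J[H]$.
\end{theorem}

\begin{proof}
Let $e=xw\in D$. The stable matchings of $J[H]$ that cover $e$ are exactly the stable matchings of the truncated instance in which $w$ is matched. There is at least one of them, namely $Z_H$. By Fact~\ref{f:rural}, $w$ is then matched in all stable matchings of the truncated instance. So $N_H(e)$ is the least stable matching of $J[H]$ that covers $e$.

The join in the statement covers all of $D$, and it lies below every stable matching of $J[H]$ that does so. By Lemma~\ref{lem:least}, it equals $M_0(J)$.
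\end{proof}

\subsection{Replacing the free women by stubs}

Let $B$ be a query instance with free women $y_1,\dots,y_q$. If a man $m$ lists a free woman $y$, the \emph{stub} $(m,y)$ is a new woman who lists only $m$ and who takes the place of $y$ in his list. For a set $F$ of stubs, let $J_F$ be obtained from $B$ by deleting all free women and adding the stubs in $F$. Let $C(F)$ be the set of stubs matched in $J_F$.

\begin{lemma}\label{lem:C}
For every stub $s\notin F$, we have $C(F\cup\{s\})\subseteq C(F)\cup\{s\}$ and $|C(F\cup\{s\})|\ge|C(F)|$.
\end{lemma}

\begin{proof}
The inclusion is part of Lemma~\ref{lem:add}(1). By the same lemma, the number of matched women does not fall, and the number of matched women who are not stubs does not rise.
\end{proof}

\section{Efficient Algorithm for Recomputing a Stable Matching}

\subsection{Changes on one side}

Suppose $q=0$. For every set $X$ of at most $p$ men and every selection $H$, precompute $Z_H$. Given a query, run \Propose\ on $B$. There are at most $pn$ iterations, and each takes $O(p)$ time by table lookup. By Lemma~\ref{lem:least}, the final matching $Z_H$ is stable in $B$. The case $p=0$ is symmetric. This proves part 1 of Theorem~\ref{thm:main}.

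\subsection{Solving instances with few matched stubs}

A \emph{maximum query} to a stored matrix specifies a nonempty set of rows and asks for the maximum of these rows in every column. We first describe the algorithm in terms of such queries.

Once the free agents and the set $F$ are fixed, $J_F$ depends on the query only through the lists of the free men. So we can enumerate in advance all choices of free agents, all sets $F$ of at most $q^2+1$ possible stubs, and all selections $H$ for the free men in $J_F$.

For each combination we store $Z_H$ and a matrix with one column per woman. The matrix has one row for $M_0(J_F[H])$ and one row for each $N_H(e)$. An entry is the position of the woman's partner, counted from the bottom of her full list, or $0$ if she is unmatched. Each matrix has $O(n)$ rows and columns, and the preprocessing takes time $n^{O(p+q^2)}$.

By Theorem~\ref{thm:join}, if $|F|\le q^2+1$ then we can compute $M_0(J_F)$ with $O(n)$ time for \Propose\ and one maximum query. We call this computation a \emph{basic step}.

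\begin{lemma}\label{lem:eval}
Let $F$ be a set of at most $qn$ stubs, and let $0\le K\le q^2$. With $O(\log n)$ basic steps in expectation and $O(n)$ further time, we can compute $M_0(J_F)$ if $|C(F)|\le K$, and report that $|C(F)|>K$ otherwise.
\end{lemma}

\begin{proof}
Order $F$ uniformly at random as $s_1,s_2,\dots$, and let $F_j=\{s_1,\dots,s_j\}$. We maintain $M=M_0(J_{F_j})$ and $C=C(F_j)$, starting with one basic step for $j=0$. By Lemma~\ref{lem:add}(2), deleting the unmatched stubs does not change the man-optimal matching, so we also have $M=M_0(J_C)$.

Consider the next stub $s_j$. If its man prefers his partner in $M$ to $s_j$, then $M$ and $C$ remain correct by Lemma~\ref{lem:add}(2). This test takes constant time.

Otherwise the same lemma gives $s_j\in C(F_j)$. We compute $M'=M_0(J_{C\cup\{s_j\}})$ by a basic step, and claim that $M'=M_0(J_{F_j})$. Each stub of $F_{j-1}\setminus C$ is unmatched in $M$, so its man prefers his partner in $M$ to it. By Fact~\ref{f:add}, he also prefers his partner in $M'$ to it. Lemma~\ref{lem:add}(2) lets us add these stubs back one at a time without changing $M'$, which proves the claim.

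We update $M$ and $C$, and stop if $|C|>K$. In that case $|C(F)|>K$ by Lemma~\ref{lem:C}. Thus every basic step involves at most $K+1$ stubs.

A basic step at time $j$ requires that $s_j\in C(F_j)$ and $|C(F_j)|\le K+1$. Given the set $F_j$, the stub $s_j$ is uniformly distributed in it. So this event has probability at most $(K+1)/j$, and the sum over $j$ is $O(\log n)$.
\end{proof}

We call one application of Lemma~\ref{lem:eval} an \emph{evaluation}.

\subsection{Changes on both sides}

Let $0\le i\le q$, and let $F$ be a set of stubs of $y_1,\dots,y_i$. Let $J^i_F$ be obtained from $B$ by deleting $y_1,\dots,y_i$ and adding $F$. Then $J^0_\emptyset=B$ and $J^q_F=J_F$.

We define a recursive procedure $\Solve(i,F)$. It requires $|C(F)|\le iq$, and it returns a stable matching of $J^i_F$. If $i=q$, it performs one evaluation with $K=q^2$.

For $i<q$, put $y=y_{i+1}$. Let $m_1,\dots,m_\ell$ be the men who form acceptable pairs with $y$, in her order of preference. Let $P_t=\{(m_1,y),\dots,(m_t,y)\}$, and let $h(t)$ be the number of stubs of $P_t$ that are matched in $J^{i+1}_{F\cup P_t}$. The procedure is as follows.
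\begin{enumerate}
\item Compute $|C(F)|$. Find the largest $t^*\le\ell$ such that $|C(F\cup P_{t^*})|\le|C(F)|+q$. By Lemma~\ref{lem:C}, this can be done by binary search, using evaluations with $K=|C(F)|+q\le q^2$.
\item For $t\le t^*$, the call $\Solve(i+1,F\cup P_t)$ satisfies the requirement and reveals $h(t)$. If $h(t^*)=0$, return the matching found for $t^*$, with $y$ unmatched.
\item Otherwise, since $h(0)=0$, use binary search to find $t\le t^*$ with $h(t-1)=0$ and $h(t)>0$. Return the matching found for $t$, with the stub $(m_t,y)$ renamed to $y$.
\end{enumerate}
The binary search in step 3 only keeps a lower endpoint with $h=0$ and an upper endpoint with $h>0$. It does not need $h$ to be monotone.

\begin{lemma}\label{lem:solve}
$\Solve(i,F)$ returns a stable matching of $J^i_F$.
\end{lemma}

\begin{proof}
We use downward induction on $i$. The case $i=q$ is Lemma~\ref{lem:eval}, so let $i<q$.

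We first show that $t^*<\ell$ implies $h(t^*)>0$. One more stub raises $|C|$ by at most one, so in this case $|C(F\cup P_{t^*})|=|C(F)|+q$. By Lemma~\ref{lem:C}, the members of $F$ in $C(F\cup P_{t^*})$ all lie in $C(F)$. Hence at least $q$ stubs of $P_{t^*}$ are matched in $J_{F\cup P_{t^*}}$. We obtain $J^{i+1}_{F\cup P_{t^*}}$ from this instance by adding $q-i-1$ women. By Lemma~\ref{lem:add}(1), each of them causes at most one matched woman to become unmatched. So $h(t^*)\ge i+1>0$.

It follows that if the procedure returns in step 2, then $t^*=\ell$ and all stubs of $P_\ell$ are unmatched. If it returns in step 3, then the stubs of $P_{t-1}$ are unmatched in $J^{i+1}_{F\cup P_{t-1}}$. By Lemma~\ref{lem:add}(1), they stay unmatched when $(m_t,y)$ is added. So $(m_t,y)$ is the only matched stub of $P_t$.

In both cases the output is a matching of $J^i_F$. A stub has the same position in its man's list as $y$, so no pair that avoids $y$ blocks the output. If $y$ prefers $m_r$ to her situation, then the stub $(m_r,y)$ was present and unmatched in the stable matching from which the output was made. So $m_r$ prefers his partner to $y$. Hence no pair containing $y$ blocks.
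\end{proof}

Each call with $i<q$ makes $O(\log n)$ evaluations and $O(\log n)$ recursive calls. So $\Solve(0,\emptyset)$ makes $O(\log^q n)$ evaluations, and we obtain the following.

\begin{proposition}\label{prop:oracle}
After polynomial preprocessing, a stable matching of $B$ can be found with $O(\log^{q+1}n)$ maximum queries and $O(n\log^{q+1}n)$ further time, both in expectation. The maximum queries are made to polynomially many stored matrices with $O(n)$ rows and columns.
\end{proposition}

\subsection{Answering maximum queries}

\begin{lemma}\label{lem:max}
Suppose OMv can be solved in time $n\,T(n)$, where $n\le T(n)\le n^2$ and $T(O(n))=O(T(n))$. Then the algorithm of Proposition~\ref{prop:oracle} can be implemented in amortized time $n\sqrt{T(n)}\,\log^{O(1)}n$.
\end{lemma}

\begin{proof}
Let $g=\lceil n/\sqrt{T(n)}\,\rceil$. For each stored matrix, sort every column in decreasing order and cut it into $g$ buckets of $O(n/g)$ entries. For $1\le b\le g$, form a Boolean matrix whose entry $(w,e)$ is $1$ exactly when row $e$ lies in bucket $b$ of column $w$. Pad it to a square matrix.

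To answer a maximum query, multiply each of these $g$ matrices by the indicator vector of the selected rows. For each column, this identifies the first bucket that contains a selected row. We scan that bucket to find the maximum. The cost is $g$ Boolean products and $O(ng+n^2/g)$ further time.

For each Boolean matrix, run the OMv algorithm and restart it whenever it has received its full batch of vectors. Completed batches cost $O(T(n))$ per product. All unfinished batches together cost at most $n^c$ for some constant $c$. So the amortized cost of a maximum query is $O(gT(n)+ng+n^2/g)=O(n\sqrt{T(n)})$.

It remains to control errors. Divide the query instances into epochs of length $n^c$, and restart all copies of the OMv algorithm at the start of each epoch. An epoch involves polynomially many products. Answer each product by the majority of $O(\log n)$ independent copies. As long as all answers are correct, the vectors submitted are independent of the randomness of these copies. Hence the probability of any error in an epoch can be made $n^{-d}$ for any constant $d$.

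With correct answers, the algorithm has a polynomial worst-case time bound for each query, and we stop it if it exceeds that bound. For large $d$, erroneous epochs then contribute negligibly to the expected time.
\end{proof}

Part 2 of Theorem~\ref{thm:main} follows from Fact~\ref{f:lw}, because the factor $2^{\Omega(\sqrt{\log n})}$ absorbs the logarithms. If OMv is subcubic, we may take $T(n)=O(n^{2-\delta})$ with $0<\delta\le1$. The amortized time is then $n^{2-\delta/2}\log^{O(1)}n$, which proves the ``if'' direction of part 3.

\section{Lower Bounds}

\subsection{Encoding reachability}

Let $G=(V,E)$ be an acyclic digraph in which each arc is either \emph{on} or \emph{off}, and let $S,T\subseteq V$. For each vertex $v$ we create men $m_v,m'_v$ and women $w_v,w'_v$. We also create one man $x$ and one woman $y$. The lists are as follows, from best to worst, with each set in braces listed in an arbitrary order.
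\[
\begin{array}{ll}
m_v: & w_v,\ \{w_u:(v,u)\in E\},\ y,\ w'_v\\
m'_v: & w'_v,\ w_v\\
w_v: & m'_v,\ x,\ \{m_u:(u,v)\text{ is on}\},\ m_v,\ \{m_u:(u,v)\text{ is off}\}\\
w'_v: & m_v,\ m'_v\\
x: & \{w_v:v\in S\}\\
y: & \{m_v:v\in T\}
\end{array}
\]
Only the list of $x$ depends on $S$, and only the list of $y$ depends on $T$.

\begin{lemma}\label{lem:reach}
The agents $x$ and $y$ are both unmatched in this instance if and only if there is no path from $S$ to $T$ along arcs that are on.
\end{lemma}

\begin{proof}
Suppose there is no such path, and let $R$ be the set of vertices reachable from $S$. For $v\in R$, match $m_vw'_v$ and $m'_vw_v$, so that both women get their first choices. For $v\notin R$, match $m_vw_v$ and $m'_vw'_v$, so that both men get their first choices.

A blocking pair cannot contain an agent who has a first choice. So it must be of one of three kinds:
\begin{itemize}
\item $xw_u$ with $u\in S\setminus R$, which is impossible because $S\subseteq R$;
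\item $m_vy$ with $v\in R\cap T$, which is impossible because there is no path;
\item $m_vw_u$ with $v\in R$, $u\notin R$ and $(v,u)\in E$. This arc is off, so $w_u$ prefers her partner $m_u$ to $m_v$.
\end{itemize}
The matching is therefore stable, and it leaves $x$ and $y$ unmatched. By Fact~\ref{f:rural}, so does every stable matching.

Conversely, let $M$ be a stable matching that leaves $x$ and $y$ unmatched. We first show that $M$ contains no pair $m_vw_u$ with $u\ne v$. Otherwise, choose such a pair with $v$ earliest in a topological order of $G$. Then $m'_vw'_v\in M$, for otherwise $w'_v$ would be unmatched and this pair would block. Since $m_v$ prefers $w_v$ to $w_u$, the woman $w_v$ has a partner whom she prefers to $m_v$. This partner is neither $m'_v$ nor $x$. So he is $m_{v'}$ for some arc $(v',v)$, which contradicts the choice of $v$.

Call a vertex $v$ \emph{raised} if $m'_vw_v\in M$. Every $v\in S$ is raised, because $xw_v$ does not block. If $v$ is raised, then $m_v$ is unmatched or is matched to $w'_v$. So he prefers $y$, and every $w_u$ with $(v,u)\in E$, to his situation. It follows that $v\notin T$, since otherwise $m_vy$ would block.

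If moreover $(v,u)$ is on, then $w_u$ must have a partner whom she prefers to $m_v$. By the previous claim, this partner can only be $m'_u$. So $u$ is raised. Hence every vertex reachable from $S$ is raised, and none of them lies in $T$.
\end{proof}

\subsection{Two free agents, arrivals and swaps}

\begin{proof}[Proof of the ``only if'' direction of Theorem~\ref{thm:main}(3)]
Given an $n\times n$ Boolean matrix $Q$, create one vertex for each row and one for each column. Put an arc, switched on, from row $i$ to column $j$ whenever $Q_{ij}=1$. Preprocess the resulting instance, which has $O(n)$ agents.

For a query $(u,v)$, let $S$ be the support of $u$ and let $T$ be the support of $v$. This changes only the lists of $x$ and $y$. By Lemma~\ref{lem:reach}, any stable matching of the new instance reveals $u^{\top}Qv$. Now apply Lemma~\ref{lem:umv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}(1)]
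Use the same digraph, and first let all agents other than $x$ and $y$ arrive. For each query $(u,v)$, let fresh copies of $x$ and $y$ arrive with the appropriate lists, and read off $u^{\top}Qv$. Then, for each of these two copies, let a new agent arrive who lists only that copy and is inserted at the top of its list.

These pairs of mutual first choices belong to every later stable matching. Deleting them leaves a stable matching of the remaining agents, so they do not affect later queries. Thus $n$ queries need only $O(n)$ arrivals. Restarting after every $n$ queries gives amortized time $O(n^{2-\varepsilon})$, and Lemma~\ref{lem:umv} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}(2)]
We follow the reduction from clique detection to dynamic reachability in \cite{JX}. Let $\Gamma$ be a graph on $n$ vertices. Create a source $s$ and seven copies $a^1,\dots,a^7$ of each vertex $a$. Put $S=\{s\}$ and $T=\{a^7:a\in V(\Gamma)\}$.

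For each ordered pair $(a,b)$ of adjacent vertices, the arcs $a^1\to b^2$, $a^3\to b^4$ and $a^5\to b^6$ are permanently on. The arcs $s\to a^1$, $a^2\to a^3$, $a^4\to a^5$ and $a^6\to a^7$ are switchable, and start off. Each switchable arc is the only arc entering its head. Switching it is therefore one swap in one woman's list.

For each $(k-3)$-clique of $\Gamma$, let $W$ be its common neighborhood. Using $O(n)$ swaps, arrange that $a^2\to a^3$ and $a^4\to a^5$ are on exactly for $a\in W$. For each $b\in W$ in turn, switch on $s\to b^1$ and $b^6\to b^7$, test whether $x$ and $y$ are both unmatched, and switch the two arcs off again.

At the time of this test, a path from $S$ to $T$ exists exactly when $b$ lies in a triangle inside $W$. By Lemma~\ref{lem:reach}, the tests therefore decide whether $\Gamma$ has a $k$-clique. There are $O(n^{k-2})$ swaps in total. Taking the majority of $O(\log n)$ copies gives time $O((n^c+n^{k-2+\gamma})\log n)$, and the first term is dominated once $k\ge c+2$.
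\end{proof}

\subsection{Extending to complete preference lists}

Give each agent $a$ a private \emph{last resort} $\hat a$ on the other side. The agent $\hat a$ lists $a$ first, followed by all other agents on the side of $a$. Extend the list of $a$ by $\hat a$, followed by all agents it does not yet list. The new instance has complete lists and sides of equal size.

In a stable matching of the new instance, $a$ does at least as well as $\hat a$. So $a$ is matched either to $\hat a$ or to an agent on its original list. The pairs of original agents therefore form a matching of the original instance. This matching is stable, because any pair that blocks it would also block in the new instance.

A change of one list remains a change of one list, a swap remains a swap, and an arrival becomes two arrivals. Hence all the lower bounds hold for complete lists.

\section{Discussion}

For a fixed number of changed lists, the cost of restoring stability depends on whether the changes affect both sides. Any constant number of men can be handled in linear time. One man and one woman already make the problem as hard as OMv, and any further constant number of agents makes it no harder, in the sense of truly subquadratic time.

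Our algorithms do not cover an unbounded number of changed lists, because the exponent of the preprocessing time grows with $p$ and $q$. For that setting we prove only conditional lower bounds. We do not know whether a subcubic algorithm for OMv would give truly subquadratic updates there, even when agents only arrive.

It would also be interesting to remove the dependence on $p$ and $q$ from the exponent of the preprocessing time, and to find the corresponding classification for the stable roommates problem.

\end{document}
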